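# Improper Signaling versus Time-Sharing in the Two-User MIMO Interference Channel with TIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the two-user Gaussian interference channel with Gaussian inputs, coded time-sharing, and receivers that treat interference as noise (TIN). Proper signals are known to be optimal if both transmitters have a single antenna. We determine all antenna configurations for which proper signals are optimal for every channel: each user must have a single antenna at one end of its link at least. More generally, proper beamforming without symbol extensions achieves the whole rate region whenever both direct channel matrices have rank at most one, whatever the cross channels are. This includes the multiple-input single-output channel with mutual interference. Conversely, one $2\times2$ link next to a single-antenna link already allows an improper strategy to outperform all proper time-sharing strategies. For a given rate of one user, the rate of the other can be larger by an arbitrarily large factor.

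## I. Introduction

A complex signal is called proper if its pseudocovariance vanishes [1]. Proper Gaussian inputs achieve the capacity of a single Gaussian link, but they can be suboptimal under interference. In the three-user interference channel, improper inputs can even increase the degrees of freedom [2]. For two users with Gaussian codebooks and TIN, gains were found in the single-antenna channel [3], [4] and in the multiple-input single-output (MISO) channel [5].

These two-user comparisons do not allow coded time-sharing, in which powers as well as rates are averaged over several strategies. Hellings and Utschick proved that coded time-sharing removes the gain in the single-antenna channel, first for one-sided interference [6] and then in general [7]. They also showed that symbol extensions do not help, building on results for real scalar channels in [8], [9]. The multiantenna cases were posed as open problems in [7].

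Two of these cases have been solved since. Proper signals are optimal in the single-input multiple-output (SIMO) channel [10] and in the MISO channel with one-sided interference [11]. For the MISO channel with mutual interference, the region achieved by proper signals was computed in [12]. We are not aware of an earlier proof that this is the whole region, nor of a two-user multiple-input multiple-output (MIMO) interference channel in which proper signals were shown to be suboptimal under coded time-sharing.

This paper decides the question for every antenna configuration. We prove that proper signals are optimal whenever both direct channels have rank at most one (Section III). This contains the optimality theorems of [6], [7], [10], [11]. It also covers the MISO channel with mutual interference, a SIMO link next to a MISO link, and rank-one MIMO links with cross channels of any rank. We then construct counterexamples for all remaining antenna configurations (Sections IV and V).

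The proofs in [7], [10] pass to an enhanced channel with real coefficients. This works because the rates of proper strategies do not depend on the discarded phases. For general cross matrices they do, so we keep the phases. We split an arbitrary strategy into real streams whose phases are adapted to the channel. A topological argument shows that such a splitting exists.

*Notation:* Rates are in nats, and $j=3-k$ is the user interfering with user $k$. The imaginary unit is $\mathrm j$, the $i$th canonical unit vector is $e_i$, and $[u]_1$ is the first entry of $u$. We regard $\mathbb C^{M\times T}$ as a real Euclidean space with $\langle X,Y\rangle=\Re\operatorname{tr}(X^{\mathrm H}Y)$. The symbol $\top$ denotes the adjoint for this inner product, and $aa^\top$ is the map $x\mapsto\langle a,x\rangle a$. For a complex matrix $H$, the real-linear map $X\mapsto HX$ is written $\hat H$.

## II. System Model and Time-Sharing

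User $k\in\{1,2\}$ has $M_k$ transmit and $N_k$ receive antennas, and

$$y_k=H_{kk}x_k+H_{kj}x_j+\eta_k,\qquad \eta_k\sim\mathcal{CN}(0,I).\tag{1}$$

The channel matrices are known and constant, and the noise is independent over time. The two inputs and the two noise processes are mutually independent. Proper noise with any other nonsingular covariance matrix can be whitened.

### A. Pure Strategies and Symbol Extensions

A *strategy* consists of an extension length $T\ge1$ and independent zero-mean inputs $X_k\in\mathbb C^{M_k\times T}$ with jointly Gaussian real and imaginary parts. Let $n=2T$, and let $Q_k\succeq0$ be twice the real covariance operator of $X_k$. The powers and TIN rates per channel use are

$$p_k=\frac1n\operatorname{tr}Q_k,\qquad r_k=\frac1n\ln\frac{\det(K_k+\hat H_{kk}Q_k\hat H_{kk}^\top)}{\det K_k},\qquad K_k=I+\hat H_{kj}Q_j\hat H_{kj}^\top.\tag{2}$$

Since $Q_k$ is arbitrary, this includes all improper and temporally correlated Gaussian inputs.

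By a *proper strategy* we mean one with $T=1$ and $x_k\sim\mathcal{CN}(0,C_k)$. It is a *beamforming strategy* if $C_k=v_kv_k^{\mathrm H}$ for both users.

### B. Time-Sharing

Fix power limits $P_1,P_2$. The time-sharing rate region $\mathcal R$ is the closure of the set of pairs $(R_1,R_2)\ge0$ such that

$$R_k\le\sum_\ell\tau_\ell r_k^{(\ell)},\qquad \sum_\ell\tau_\ell p_k^{(\ell)}\le P_k,\qquad k=1,2,\tag{3}$$

for finitely many strategies and weights $\tau_\ell\ge0$ with sum one. Allowing only proper strategies gives the region $\mathcal R_{\rm proper}\subseteq\mathcal R$.

## III. Main Result

**Theorem 1.** *Let $H_{11}$ and $H_{22}$ have rank at most one, and let $H_{12},H_{21},P_1,P_2$ be arbitrary. Then every point of $\mathcal R$ is achieved by time-sharing among at most four beamforming strategies. In particular, $\mathcal R=\mathcal R_{\rm proper}$.*

The rank assumption cannot be relaxed, even for only one user.

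**Theorem 2.**

*(a) Let $H_{11}\ne0$, and let $H_{22}$ have two distinct nonzero singular values. There are rank-one cross channels and power limits for which a single improper strategy with $T=1$ achieves a pair $(R_1^\star,R_2^\star)\notin\mathcal R_{\rm proper}$. The inclusion $\mathcal R_{\rm proper}\subseteq\mathcal R$ remains strict under small perturbations of all four channel matrices.*

*(b) Let $M_1=N_1=1$ and $M_2=N_2=2$. For every $L>1$, the channel and the power limits can be chosen such that this pair has $R_1^\star\ge L$, while every $(R_1,R_2^\star)\in\mathcal R_{\rm proper}$ has $R_1\le R_1^\star/L$.*

Together, the theorems give the following classification.

**Corollary 1.** *For given antenna numbers, $\mathcal R=\mathcal R_{\rm proper}$ holds for all channels and all power limits if and only if*

$$\min(M_1,N_1)=\min(M_2,N_2)=1.$$

Theorem 2 is proved in Section IV. Theorem 1 rests on four lemmas. Lemma 1 studies the cost of interference between two single streams, and Lemma 2 provides the splitting into streams. Lemma 3 combines them into a matrix inequality for one cross link. Lemma 4 applies this inequality to both cross links. It shows that no strategy beats all beamforming strategies in terms of the Lagrangian

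$$\Theta=\sum_{k=1}^2(\mu_kr_k-\lambda_kp_k),\qquad \mu_k\ge0,\ \lambda_k>0.\tag{4}$$

*Proof of Theorem 1.* Let $\mathcal B\subset\mathbb R^4$ be the set of vectors $(r_1,r_2,p_1,p_2)$ of beamforming strategies. Every point in the convex hull of a connected subset of $\mathbb R^d$ is a convex combination of $d$ of its points [13]. As $\mathcal B$ is connected, four points suffice here. Let $\mathcal C$ be the convex set of vectors dominated by a point of $\operatorname{conv}\mathcal B$, that is, obtained from such a point by decreasing rates and increasing powers.

The set $\mathcal C$ is closed. Take a convergent sequence in $\mathcal C$ and dominate each term by a combination of four beamforming strategies. Along a subsequence, the weights converge, and each of the four strategies either converges or has $p_1+p_2\to\infty$. In the second case, $\tau(p_1+p_2)$ stays bounded, where $\tau$ is its weight. Rates grow at most logarithmically in the power, so $\tau\to0$ and $\tau r_k\to0$. The limits of the other strategies therefore dominate the limit of the sequence.

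Suppose that the vector of some strategy lies outside $\mathcal C$. By strict separation, some linear function $\sum_k(\mu_kr_k-\lambda_kp_k)$ is larger at this vector than its supremum over $\mathcal C$. This supremum is finite, so $\mu_k,\lambda_k\ge0$. Powers are nonnegative, so the strict inequality survives a small increase of both $\lambda_k$. This contradicts Lemma 4.

Hence $\mathcal C$ contains the vectors of all strategies. Being closed and convex, it contains $\mathcal R\times\{(P_1,P_2)\}$. ∎

In Lemmas 1 and 3, $H\in\mathbb C^{N\times M}$ is an arbitrary matrix representing one cross link. The desired signals will use the first antennas. A beamformer $v$ then causes the effective noise power

$$\nu(v)=\min_{[u]_1=1}\left(\|u\|^2+|u^{\mathrm H}Hv|^2\right)=\frac1{e_1^{\mathrm H}(I+Hvv^{\mathrm H}H^{\mathrm H})^{-1}e_1}\tag{5}$$

at the other receiver. For $\alpha,\beta\ge0$, define the cost

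$$c(\alpha,\beta)=\min_{[v]_1=\sqrt\beta}\left(\alpha\nu(v)+\|v\|^2\right)=\min_{\substack{[u]_1=\sqrt\alpha\\ [v]_1=\sqrt\beta}}\left(\|u\|^2+\|v\|^2+|u^{\mathrm H}Hv|^2\right).\tag{6}$$

The minima are attained because the objectives are continuous and coercive.

**Lemma 1.**

*(a) The function $c$ is nondecreasing and concave in each argument.*

*(b) If $\alpha\ge\alpha'>0$ and $\beta\ge\beta'>0$, then*

$$c(\alpha,\beta)+c(\alpha',\beta')\ge c(\alpha,\beta')+c(\alpha',\beta).$$

*(c) There is a continuous function $\theta:(0,\infty)^2\to\mathbb R$ with the following property. If $U\in\mathbb C^{N\times T}$ and $V\in\mathbb C^{M\times T}$ have nonzero first rows $a$ and $b$ with*

$$\frac b{\|b\|}=e^{\mathrm j\theta(\|a\|^2,\|b\|^2)}\frac a{\|a\|},\tag{7}$$

*then*

$$\|U\|^2+\|V\|^2+\langle U,HV\rangle^2\ge c(\|a\|^2,\|b\|^2).\tag{8}$$

The proof is in the appendix. To interpret (c), think of $V$ as the precoder of a real stream and of $U$ as a real filter at the other receiver. This filter sees only the real part of the interference, so its cost can be smaller than $c$. Condition (7) specifies a relative phase at which this advantage disappears. The next lemma shows that the condition can be met by all streams at once.

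**Lemma 2.** *Let $A,B$ be positive definite operators on $\mathbb C^{1\times T}\cong\mathbb R^n$ such that $A^{-1}B$ has $n$ distinct eigenvalues. For every continuous $\theta:(0,\infty)^2\to\mathbb R$, there are decompositions*

$$A=\sum_{i=1}^na_ia_i^\top,\qquad B=\sum_{i=1}^nb_ib_i^\top\tag{9}$$

*in which every pair $(a_i,b_i)$ satisfies (7).*

For $\theta=0$, this follows from the singular value decomposition (SVD) of $A^{-1/2}B^{1/2}$, which is unique up to order and signs. The proof in the appendix shows that this single solution cannot disappear when $\theta$ is deformed.

From now on, $E$ is the isometry that places a row vector in the first row of an otherwise zero matrix of the appropriate size. Its adjoint $E^\top$ extracts the first row.

**Lemma 3.** *For an operator $Q\succeq0$ on $\mathbb C^{M\times T}$, let*

$$S=E^\top QE,\qquad K=I+\hat HQ\hat H^\top,\qquad Z=(E^\top K^{-1}E)^{-1}.$$

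*Let $A\succeq0$ be an operator on $\mathbb C^{1\times T}$. If $\alpha_1\ge\dots\ge\alpha_n$ are the eigenvalues of $A$ and $\beta_1\le\dots\le\beta_n$ are those of $S$, then*

$$\operatorname{tr}(AZ)+\operatorname{tr}Q\ge\sum_{i=1}^nc(\alpha_i,\beta_i).\tag{10}$$

*Proof.* We may assume that $A,S\succ0$ and that $A^{-1}S$ has distinct eigenvalues. To arrange this, add a small multiple of $I$ to $Q$, and then increase $A$ by slightly raising the eigenvalues of $S^{-1/2}AS^{-1/2}$. The left side of (10) changes continuously. The right side does not decrease, by the monotonicity of eigenvalues and Lemma 1(a).

Apply Lemma 2 with $B=S$ and with $\theta$ from Lemma 1(c). Set

$$U_i=K^{-1}EZa_i,\qquad V_i=QES^{-1}b_i.$$

These matrices have first rows $a_i$ and $b_i$, and

$$\sum_i\langle U_i,KU_i\rangle=\operatorname{tr}(AZ),\qquad \sum_iV_iV_i^\top=QES^{-1}E^\top Q\preceq Q.$$

The last inequality holds because $Q^{1/2}ES^{-1}E^\top Q^{1/2}$ is an orthogonal projector. It implies $\operatorname{tr}Q\ge\sum_i\|V_i\|^2$ and $\langle U_i,KU_i\rangle\ge\|U_i\|^2+\langle U_i,HV_i\rangle^2$. By (8),

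$$\operatorname{tr}(AZ)+\operatorname{tr}Q\ge\sum_ic(\tilde\alpha_i,\tilde\beta_i),\qquad \tilde\alpha_i=\|a_i\|^2,\quad\tilde\beta_i=\|b_i\|^2.$$

For positive vectors $x,y\in\mathbb R^n$, let $m(x,y)=\min_\pi\sum_ic(x_i,y_{\pi(i)})$, where $\pi$ runs over all permutations. In each of its two arguments, $m$ is permutation invariant and, by Lemma 1(a), concave.

The vector $\tilde\alpha$ is the diagonal of the Gram matrix of $a_1,\dots,a_n$, whose eigenvalues are the $\alpha_i$. By the theorems of Schur and Birkhoff [14], the diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalue vector. The same reasoning applies to $\tilde\beta$. Therefore

$$\sum_ic(\tilde\alpha_i,\tilde\beta_i)\ge m(\tilde\alpha,\tilde\beta)\ge m(\alpha,\tilde\beta)\ge m(\alpha,\beta).$$

Pairwise exchanges using Lemma 1(b) show that the opposite ordering attains the minimum in $m(\alpha,\beta)$. This gives (10). ∎

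**Lemma 4.** *Let $H_{11}$ and $H_{22}$ have rank at most one, and fix the weights in (4). For every strategy, there is a beamforming strategy whose value of $\Theta$ is at least as large.*

*Proof.* By rescaling the inputs, we may assume $\lambda_k=1$. By unitary transformations at all four terminals, we may assume $H_{kk}=\sqrt{g_k}\,e_1e_1^{\mathrm H}$ with $g_k\ge0$. Both operations preserve the class of beamforming strategies.

For the given strategy, let $S_k=E^\top Q_kE$ and $Z_k=(E^\top K_k^{-1}E)^{-1}$. Then (2) becomes

$$nr_k=\ln\det(Z_k+g_kS_k)-\ln\det Z_k.$$

Denote the eigenvalues of $S_k$ and $Z_k$ by $s_{k,i}$ and $z_{k,i}$. Order them so that $s_{1,i}$ and $z_{2,i}$ are nonincreasing in $i$, while $s_{2,i}$ and $z_{1,i}$ are nondecreasing.

Fiedler's inequality [15] states that $\det(X+Y)\le\prod_i(x_i+y_i)$ for positive semidefinite $X,Y$ with oppositely ordered eigenvalues $x_i,y_i$. Hence

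$$nr_k\le\sum_i\ln\left(1+\frac{g_ks_{k,i}}{z_{k,i}}\right).\tag{11}$$

Define

$$\alpha_{k,i}=\frac{\mu_kg_ks_{k,i}}{z_{k,i}(z_{k,i}+g_ks_{k,i})}.$$

This expression is nondecreasing in $s_{k,i}$ and nonincreasing in $z_{k,i}$. Thus, for both values of $k$, the sequences $(\alpha_{k,i})_i$ and $(s_{j,i})_i$ are oppositely ordered.

Let $A_k$ be diagonal in an orthonormal eigenbasis of $Z_k$, with $\alpha_{k,i}$ in the position of $z_{k,i}$. Apply Lemma 3 with $H=H_{kj}$, $Q=Q_j$, and $A=A_k$, and write $\nu_k$ for the function (5) of this link. Choosing minimizers in (6), we obtain vectors $v_{j,i}$ with $[v_{j,i}]_1=\sqrt{s_{j,i}}$ and

$$\sum_i\alpha_{k,i}z_{k,i}+np_j\ge\sum_i\left(\alpha_{k,i}\nu_k(v_{j,i})+\|v_{j,i}\|^2\right).\tag{12}$$

Now consider the $n$ beamforming strategies $(v_{1,i},v_{2,i})$. Their powers and rates are

$$p_k^{(i)}=\|v_{k,i}\|^2,\qquad r_k^{(i)}=\ln\left(1+\frac{g_ks_{k,i}}{\nu_k(v_{j,i})}\right).$$

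The convex function $z\mapsto\ln(1+g_ks_{k,i}/z)$ lies above its tangent at $z_{k,i}$, so

$$\mu_kr_k^{(i)}\ge\mu_k\ln\left(1+\frac{g_ks_{k,i}}{z_{k,i}}\right)-\alpha_{k,i}\left(\nu_k(v_{j,i})-z_{k,i}\right).$$

Summing over $i$ and using (11) and (12) gives

$$\frac1n\sum_i\left(\mu_kr_k^{(i)}-p_j^{(i)}\right)\ge\mu_kr_k-p_j.$$

Add these inequalities for $k=1,2$. The average value of $\Theta$ over the $n$ beamforming strategies is at least its value for the given strategy, so one of them has the required property. ∎

Ordering eigenvalues oppositely and turning them into time slots follows [7]–[9]. Replacing a rate by a weighted quadratic cost is familiar from weighted mean square error methods [16]. The new step is Lemma 3, which shows that the opposite ordering remains best when both ends of a cross link use spatial processing.

## IV. Direct Links of Higher Rank

Consider the channel

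$$H_{11}=\sqrt\kappa,\quad H_{12}=g\begin{bmatrix}0&1\end{bmatrix},\quad H_{21}=g\begin{bmatrix}\sqrt\varepsilon\\ \sqrt{1-\varepsilon}\end{bmatrix},\quad H_{22}=\begin{bmatrix}\sqrt\gamma&0\\0&1\end{bmatrix}\tag{13}$$

with $g=\sqrt\kappa/\delta$. The parameters satisfy

$$\kappa\ge\gamma>1,\qquad 0<\delta\le1,\qquad 0<\varepsilon<\min(1/\gamma,\,1-1/\gamma).$$

For an angle $\varphi\in(0,\pi/2)$, let

$$\gamma_{\rm p}=\gamma(1-\varepsilon),\qquad \gamma_{\rm i}=\gamma_{\rm p}+\varepsilon\cos^2\varphi,$$

so that $1<\gamma_{\rm p}<\gamma_{\rm i}<\gamma$. We use the function

$$\psi(x)=\max_{p\ge0}\left(\ln(1+xp)-p\right)=\begin{cases}\ln x-1+1/x,&x\ge1,\\0,&0\le x\le1,\end{cases}$$

which satisfies $0\le\psi'\le1/4$. For a Hermitian matrix $\Gamma\succeq0$, water-filling shows that the maximum of $\ln\det(I+\Gamma C)-\operatorname{tr}C$ over $C\succeq0$ is the sum of $\psi$ over the eigenvalues of $\Gamma$. Finally, set

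$$\Delta=\psi(\gamma)-\psi(\gamma_{\rm p})>0,\qquad \varrho=\frac{\psi(\gamma)-\psi(\gamma_{\rm i})}\Delta\in(0,1).$$

Theorem 2 follows from a bound for all proper strategies (Lemma 5) and an explicit improper strategy (Lemma 6).

*Proof of Theorem 2.* Take the power limits and the pair $(R_1^\star,R_2^\star)$ from Lemma 6. They satisfy $R_2^\star-P_2=\frac12(\psi(\gamma)+\psi(\gamma_{\rm i}))$. Averaging the bound of Lemma 5 according to (3) shows that every $(R_1,R_2^\star)\in\mathcal R_{\rm proper}$ has

$$R_1\le\bar R_1:=\frac12+\psi(\kappa)\left(\frac\varrho2+\frac{2\delta}\Delta\right).\tag{14}$$

For fixed $\gamma,\varepsilon,\varphi,\delta$ and $\kappa\to\infty$, we have $R_1^\star\to\infty$ and

$$\bar R_1/R_1^\star\to\varrho+4\delta/\Delta.\tag{15}$$

As $\varepsilon\to0$, the number $\varrho$ tends to $1-\gamma^{-1}\cos^2\varphi$, because $\psi'(\gamma)>0$. Choose $\gamma$ close to one and $\varphi$ close to zero, then $\varepsilon$ small, and then $\delta$ small. This makes the limit in (15) smaller than $1/L$, which proves (b).

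For (a), diagonalize both direct channels by unitary transformations. Rescale $x_2$ so that $H_{22}$ has singular values $\sqrt\gamma>1$ and $1$. Fix any admissible $\varepsilon$ and $\varphi$. Since $\varrho<1$, we can choose $\delta$ and $\kappa$ with $R_1^\star>\bar R_1$. This means that the improper strategy violates the bound (16) of Lemma 5. Rescale $x_1$ so that $H_{11}$ has a singular value $\sqrt\kappa$, and attach the cross channels of (13) to the selected modes.

Write $x_k=(x_k',x_k'')$ and $y_k=(y_k',y_k'')$ for the selected and the remaining modes. The remaining modes neither cause nor receive interference. Thus

$$r_k\le I(x_k';y_k')+I(x_k'';y_k''),$$

with equality if $x_k'$ and $x_k''$ are independent, and the powers of the two parts add. The remaining modes therefore contribute at most their water-filling value to $r_k-p_k$. The improper strategy attains this contribution by adding independent water-filling inputs. Both its value and the bound for proper strategies increase by the same amount, so the violation persists. Taking its powers as the limits $P_k$ gives a rate pair outside $\mathcal R_{\rm proper}$.

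Finally, $r_k\le N_k\ln(1+\|H_{kk}\|^2p_k)$. Hence the maximization of the left side of (16) over proper strategies can be restricted to one compact set for all nearby channels. The maximum is therefore continuous in the channel matrices. So is the value of the improper strategy, and the strict inequality survives small perturbations. ∎

**Lemma 5.** *Every proper strategy for the channel (13) satisfies*

$$\frac{r_1-p_1}{\psi(\kappa)}+\frac{r_2-p_2-\psi(\gamma)}\Delta\le\frac{2\delta}\Delta.\tag{16}$$

*Proof.* Let $q$ be the second diagonal entry of $C_2$. Then

$$r_1=\ln\left(1+\frac{\kappa p_1}{1+g^2q}\right),\qquad r_2=\ln\det(I+\Gamma C_2),$$

where $\Gamma=H_{22}(I+p_1H_{21}H_{21}^{\mathrm H})^{-1}H_{22}$. Ignoring the interference gives $r_1-p_1\le\psi(\kappa)$ and $r_2-p_2\le\psi(\gamma)$. If $r_1-p_1\le\delta$, then (16) follows from $\psi(\kappa)\ge\Delta$.

Otherwise,

$$\delta<r_1-p_1\le p_1\left(\frac\kappa{1+g^2q}-1\right).$$

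This implies $g^2q<\kappa$ and $\kappa p_1>\delta$, that is, $q<\delta^2$ and $g^2p_1>1/\delta$. The diagonal entries of $\Gamma$ thus satisfy

$$\Gamma_{11}=\gamma_{\rm p}+\frac{\gamma\varepsilon}{1+g^2p_1}\le\gamma_{\rm p}+\delta,\qquad \Gamma_{22}\le1.$$

Write $C_2=DC'D$ with $D=\operatorname{diag}(1,\sqrt\delta)$. Then $\operatorname{tr}C'\le p_2+q/\delta\le p_2+\delta$. The smaller eigenvalue of $D\Gamma D$ is at most $\delta\Gamma_{22}\le1$. The larger one is at most the trace, hence at most $\gamma_{\rm p}+2\delta$. Water-filling gives

$$r_2-p_2\le\psi(\gamma_{\rm p}+2\delta)+\delta\le\psi(\gamma_{\rm p})+2\delta.$$

The left side of (16) is therefore at most $1+(2\delta-\Delta)/\Delta=2\delta/\Delta$. ∎

**Lemma 6.** *For the channel (13), there is an improper strategy with $T=1$ whose powers are*

$$P_1=\frac12,\qquad P_2=1-\frac1{2\gamma}-\frac1{2\gamma_{\rm i}}$$

*and whose rates are at least*

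$$R_1^\star=\tfrac12\ln(1+\kappa\sin^2\varphi),\qquad R_2^\star=\tfrac12\ln(\gamma\gamma_{\rm i}).$$

*Proof.* Let $\xi_1,\xi_2,\xi_3$ be independent real $\mathcal N(0,\frac12)$ variables, and let $\omega=\sqrt{\gamma_{\rm i}-1}/\gamma_{\rm i}$. The inputs

$$x_1=\xi_1,\qquad x_2=\omega\begin{bmatrix}\sqrt{\gamma_{\rm p}}\\-\sqrt\varepsilon\,e^{\mathrm j\varphi}\cos\varphi\end{bmatrix}\xi_2+\mathrm j\begin{bmatrix}\sqrt{1-1/\gamma}\\0\end{bmatrix}\xi_3$$

have the stated powers. With $y_{2,1},y_{2,2}$ denoting the entries of $y_2$, the receivers form

$$\begin{aligned}
\Im(e^{-\mathrm j\varphi}y_1)&=-\sqrt\kappa\,\sin\varphi\;\xi_1+\zeta_1,\\
\Re(\sqrt{1-\varepsilon}\,y_{2,1}-\sqrt\varepsilon\,y_{2,2})&=\sqrt{\gamma_{\rm i}-1}\;\xi_2+\zeta_2,\\
\Im(y_{2,1})&=\sqrt{\gamma-1}\;\xi_3+\zeta_3.
\end{aligned}$$

The interference cancels in all three expressions, and the noise terms $\zeta_i$ are independent $\mathcal N(0,\frac12)$ variables. The rates follow from the data processing inequality. ∎

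## V. Numerical Example

Let $\gamma=2$, $\varepsilon=1/4$, $\varphi=\pi/6$, $\kappa=10^4$, and $\delta=10^{-3}$. Then $g=10^5$, $\gamma_{\rm p}=3/2$, and $\gamma_{\rm i}=27/16$. The power limits are $P_1=1/2$ and $P_2=49/108$. Moreover,

$$\Delta=\ln\tfrac43-\tfrac16>0.121,\qquad \varrho=\frac{\ln\frac{32}{27}-\frac5{54}}\Delta<0.639,\qquad\psi(\kappa)<8.211.$$

Suppose that user 2 requires the rate $R_2^\star=\frac12\ln\frac{27}8$. By (14), no proper time-sharing strategy gives user 1 more than $3.26$ nats. The improper strategy gives it $\frac12\ln2501>3.91$ nats, a gain of about 20%, without any time-sharing.

Symbol extensions alone give the same gain. Arrange the real and imaginary parts of the input $x_k$ in Lemma 6 as the two columns of a real matrix $W_k$, and let $W_k'$ be an independent copy. The input $W_k+\mathrm jW_k'$ has $T=2$ and zero pseudocovariance. Since (13) is real, it has the same rates and powers per channel use as the improper strategy. Thus improper signals and symbol extensions each enlarge the region on their own in this channel.

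## VI. Discussion and Outlook

The optimality of proper signals under coded time-sharing does not require scalar channels or removable phases. It suffices that each direct link carries only one complex stream. One ordering of the signal dimensions is then best for both users at once, and time-sharing can realize it.

The counterexample shows what changes with a second spatial mode. With proper signals, an active user 1 forces user 2 essentially to switch off its second transmit antenna and to null the interference, which leaves the gain $\gamma_{\rm p}$. With improper signals, that antenna can send in one real direction which receiver 1 discards, in the spirit of the alignment in [2]. Its contribution adds coherently at receiver 2 and raises the gain to $\gamma_{\rm i}$.

Theorem 1 extends to average per-antenna power limits, with $2+M_1+M_2$ strategies in place of four. Positive weights on the antenna powers can be absorbed into the channel matrices without changing their ranks. Lemma 4 and the separation argument then apply as before.

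Several questions remain. The gains in Theorem 2 use very strong cross links and are measured at a fixed rate of user 2. They do not imply comparable sum-rate gains, and the gain for typical channels is not determined here. For prescribed direct channels, Theorem 2(a) leaves open the nongeneric case in which all nonzero singular values of each direct link coincide, although this does not affect Corollary 1. Finally, all results concern Gaussian inputs with TIN. It would be interesting to find the corresponding classification for Han–Kobayashi coding.

## Appendix

*Proof of Lemma 1.* By rescaling $u$ and $v$ in (6),

$$c(\alpha,\beta)=\min_{[u]_1=[v]_1=1}\left(\alpha\|u\|^2+\beta\|v\|^2+\alpha\beta|u^{\mathrm H}Hv|^2\right).$$

This also holds if $\alpha\beta=0$, where both sides equal $\alpha+\beta$. In each argument, $c$ is thus a minimum of nondecreasing affine functions, which proves (a).

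Comparison with $u=e_1$, $v=e_1$ shows that the minimizers stay bounded when $(\alpha,\beta)$ stays in a compact subset of $(0,\infty)^2$. Consequently, $c$ is continuous on $(0,\infty)^2$, and limits of minimizers are minimizers.

*A convex set.* For $\alpha,\beta>0$, define

$$\mathcal W(\alpha,\beta)=\left\{(t,\,u^{\mathrm H}Hv):\ [u]_1=\sqrt\alpha,\ [v]_1=\sqrt\beta,\ t\ge\|u\|^2+\|v\|^2\right\}\subset\mathbb R\times\mathbb C.$$

Then $c(\alpha,\beta)$ is the minimum of $t+|w|^2$ over $(t,w)\in\mathcal W(\alpha,\beta)$. We claim that this set is convex. This is a form of the known hidden convexity of complex quadratic problems with two constraints (cf. [17]), and we include a direct proof.

Take distinct feasible pairs $(u_0,v_0)$ and $(u_1,v_1)$. For every $\zeta\in\mathbb C$, the pair $(u,v)=(1-\zeta)(u_0,v_0)+\zeta(u_1,v_1)$ is feasible. Expanding gives real-affine functions $t,w$ on $\mathbb C\times\mathbb R$ with

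$$\|u\|^2+\|v\|^2=t(\zeta,|\zeta|^2),\qquad u^{\mathrm H}Hv=w(\zeta,|\zeta|^2).$$

The coefficient of $s$ in $t(\zeta,s)$ is positive. Hence $t$ has bounded sublevel sets within the solid paraboloid $\{s\ge|\zeta|^2\}$.

For $0<\tau<1$, the convex combination with weights $1-\tau,\tau$ of the values of the two pairs is the value of $(t,w)$ at $(\zeta,s)=(\tau,\tau)$. This point lies in the paraboloid. The space has three real dimensions and $w$ has two real components, so $w$ is constant on some line through this point. Follow the line in a direction in which $t$ does not increase. By boundedness, it reaches the surface $s=|\zeta|^2$. There we obtain a feasible pair with the same $w$ and no larger $t$, which proves the claim.

*Part (b).* We have $\mathcal W(s\alpha,s\beta)=s\mathcal W(\alpha,\beta)$ for $s>0$. By convexity,

$$(1-\tau)s_0\mathcal W+\tau s_1\mathcal W\subseteq\big((1-\tau)s_0+\tau s_1\big)\mathcal W.$$

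Since $t+|w|^2$ is convex, it follows that $s\mapsto c(s\alpha,s\beta)$ is convex. If $c$ is smooth, this and (a) give

$$2\alpha\beta\,\partial_\alpha\partial_\beta c=\frac{d^2}{ds^2}c(s\alpha,s\beta)\Big|_{s=1}-\alpha^2\partial_\alpha^2c-\beta^2\partial_\beta^2c\ge0.$$

Integration over $[\alpha',\alpha]\times[\beta',\beta]$ yields (b).

In general, apply this argument to $\iint c(x\alpha,y\beta)\chi(x)\chi(y)\,dx\,dy$, where $\chi$ is a smooth probability density supported near $1$. This function is smooth on $(0,\infty)^2$, concave in each argument, and convex along rays. It converges pointwise to $c$ as the support of $\chi$ shrinks, so (b) holds for $c$.

*Part (c).* Let $(t^\star,w^\star)$ minimize $t+|w|^2$ over $\mathcal W(\alpha,\beta)$. By strict convexity in $w$, the number $w^\star=w^\star(\alpha,\beta)$ is unique. It is continuous in $(\alpha,\beta)$, because minimizers are locally bounded and their limits are minimizers. The first-order optimality condition is

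$$t+2\Re(\overline{w^\star}w)\ge t^\star+2|w^\star|^2=c(\alpha,\beta)+|w^\star|^2\qquad\text{for all }(t,w)\in\mathcal W(\alpha,\beta).\tag{17}$$

Let $h=e_1^{\mathrm H}He_1$. If $h=0$, then $u=\sqrt\alpha e_1$ and $v=\sqrt\beta e_1$ are always optimal. In this case $w^\star$ vanishes identically, and we take $\theta=0$.

If $h\ne0$, then $w^\star$ has no zero. Indeed, at a zero, (17) would show that $t^\star$ is the smallest possible $t$. This forces $u=\sqrt\alpha e_1$ and $v=\sqrt\beta e_1$, and hence $w^\star=\sqrt{\alpha\beta}\,h\ne0$, a contradiction. Since $(0,\infty)^2$ is simply connected, $w^\star$ then has a continuous argument. In both cases, we obtain a continuous $\theta$ with

$$w^\star=|w^\star|e^{-\mathrm j\theta}.$$

Now let $U,V$ satisfy (7), and put $\alpha=\|a\|^2$, $\beta=\|b\|^2$, and $\theta=\theta(\alpha,\beta)$. Multiplying both matrices from the right by the same unitary matrix preserves (7) and both sides of (8). We may thus assume that all entries of $a$ equal $\sqrt{\alpha/T}$. All entries of $b$ then equal $e^{\mathrm j\theta}\sqrt{\beta/T}$.

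For corresponding columns $u,v$ of $U,V$, the pair $(\sqrt T\,u,\sqrt T\,e^{-\mathrm j\theta}v)$ is feasible for $\mathcal W(\alpha,\beta)$. Averaging over the $T$ columns and using convexity gives

$$\left(\|U\|^2+\|V\|^2,\ e^{-\mathrm j\theta}\operatorname{tr}(U^{\mathrm H}HV)\right)\in\mathcal W(\alpha,\beta).$$

Inserting this point in (17), we get

$$\|U\|^2+\|V\|^2+2|w^\star|\langle U,HV\rangle-|w^\star|^2\ge c(\alpha,\beta).$$

Since $x^2\ge2|w^\star|x-|w^\star|^2$ for all real $x$, this implies (8). ∎

*Proof of Lemma 2.* We use the homotopy invariance of intersection numbers modulo two [18, Ch. 2, §4]. Let $\mathcal X$ be a compact manifold, and let $\mathcal Z$ be a closed submanifold of a manifold $\mathcal Y$. Assume that all three are without boundary and that $\dim\mathcal X+\dim\mathcal Z=\dim\mathcal Y$. If two smoothly homotopic maps $\mathcal X\to\mathcal Y$ are both transversal to $\mathcal Z$, then their preimages of $\mathcal Z$ are finite and have the same parity. Applying this principle to the orbits of a free group action is a standard way to prove theorems of Borsuk–Ulam type. See [19] for an application with signed permutations acting on the orthogonal group.

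Identify $\mathbb C^{1\times T}$ isometrically with $\mathbb R^n$. Let $\mathcal M=\mathrm O(n)\times\mathrm O(n)$, which has dimension $n(n-1)$. For $(O_1,O_2)\in\mathcal M$, the vectors

$$a_i=A^{1/2}O_1e_i,\qquad b_i=B^{1/2}O_2e_i$$

are nonzero and satisfy (9). Let $\mathcal N=(\mathbb S^{n-1}\times\mathbb S^{n-1})^n$. Let $\mathcal D\subset\mathcal N$ be the submanifold on which the two members of every pair coincide. Its codimension is $n(n-1)$. For $s\in[0,1]$, define $F_s:\mathcal M\to\mathcal N$ by

$$F_s(O_1,O_2)=\left(e^{\mathrm js\theta(\|a_i\|^2,\|b_i\|^2)}\frac{a_i}{\|a_i\|},\ \frac{b_i}{\|b_i\|}\right)_{i=1}^n.$$

We must show that $F_1$ meets $\mathcal D$. Suppose that it does not. The arguments of $\theta$ range over a compact set, and by compactness $F_1$ still misses $\mathcal D$ if $\theta$ is replaced by a sufficiently close polynomial. We may therefore assume that the homotopy is smooth.

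The group $G$ of signed permutation matrices acts freely on $\mathcal M$ by simultaneous right multiplication. It acts on $\mathcal N$ by the corresponding permutations of the pairs and sign changes of both members of a pair. This action preserves $\mathcal D$, and every $F_s$ is equivariant. Set

$$\mathcal X=\mathcal M/G,\qquad\mathcal Y=(\mathcal M\times\mathcal N)/G,\qquad\mathcal Z=(\mathcal M\times\mathcal D)/G.$$

These are compact manifolds without boundary, and $\dim\mathcal X+\dim\mathcal Z=\dim\mathcal Y$. The maps $f_s([x])=[x,F_s(x)]$ form a smooth homotopy. Since $f_1$ misses $\mathcal Z$, it is transversal with no intersection points. We obtain a contradiction by showing that $f_0$ is transversal with exactly one.

We have $F_0(O_1,O_2)\in\mathcal D$ if and only if $B^{1/2}O_2=A^{1/2}O_1\Sigma$ for some $\Sigma=\operatorname{diag}(\sigma_i)\succ0$. Equivalently,

$$A^{-1/2}B^{1/2}=O_1\Sigma O_2^\top.$$

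This is an SVD. The $\sigma_i^2$ are the eigenvalues of $A^{-1}B$ and are thus distinct. Hence the solutions form exactly one orbit of $G$.

The quotient maps are local diffeomorphisms, so it remains to check that $F_0$ is transversal to $\mathcal D$ at a solution. A tangent vector has the form $(O_1\Omega,O_2\Omega')$ with skew-symmetric $\Omega,\Omega'$. Let $\dot a_i,\dot b_i$ be the corresponding derivatives. Since $b_i=\sigma_ia_i$, the image of this vector is tangent to $\mathcal D$ exactly if $\dot b_i-\sigma_i\dot a_i$ is a real multiple of $a_i$ for all $i$.

The vectors $\dot b_i-\sigma_i\dot a_i$ are the columns of $A^{1/2}O_1(\Sigma\Omega'-\Omega\Sigma)$. The condition therefore says that $\Sigma\Omega'-\Omega\Sigma$ is diagonal. For $i\ne l$, its entries $(i,l)$ and $(l,i)$ give

$$\sigma_i\Omega'_{il}=\sigma_l\Omega_{il},\qquad\sigma_l\Omega'_{il}=\sigma_i\Omega_{il}.$$

As $\sigma_i^2\ne\sigma_l^2$, we get $\Omega=\Omega'=0$. The derivative of $F_0$ is thus injective as a map into the normal space of $\mathcal D$. The dimensions agree, so it is also surjective. This proves transversality and gives the contradiction. ∎
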